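\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,cite}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\oP}{o_{\Pb}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\inv}{\operatorname{inv}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\title{Statistics of ASEP\\ with any number of merging characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
We study the asymmetric simple exclusion process, with arbitrary asymmetry and non-random initial condition, near a point where $m$ characteristics meet. We prove that the height function is asymptotically the minimum of $m$ independent KPZ fixed points, and we find the joint motion of second class particles at the $m-1$ shocks. For piecewise constant densities, particle positions are governed by a product of $m$ GOE Tracy-Widom distribution functions. For a completely arbitrary initial condition we determine the height at time $T$ up to order $T^{1/3}$. If a continuum of characteristics meets, the fluctuations of this order disappear and a shift of order $T^{1/3}(\log T)^{2/3}$ arises. The main tool is that the decomposition of TASEP into step initial conditions survives partial asymmetry, up to a logarithmic error.
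\end{abstract}

\section{Introduction and main results}
The asymmetric simple exclusion process (ASEP) is a basic model of driven transport in the Kardar-Parisi-Zhang (KPZ) class. Each site $x\in\Z$ is occupied ($\eta_x=1$) or empty ($\eta_x=0$). Fix $q\in[0,1)$ and put $p=1/(1-q)$. A particle moves to an empty neighboring site at rate $p$ to the right and at rate $qp$ to the left, so the drift is $1$. The case $q=0$ is the totally asymmetric process (TASEP). We describe the system by a height function $h(x,t)\in x+2\Z$ with $h(x+1,t)-h(x,t)=1-2\eta_x(t)$. A jump from $x-1$ to $x$ raises $h(x,t)$ by $2$, and the reverse jump lowers it by $2$.

On large scales the density follows the Burgers equation. A density $\rho$ is transported along characteristics of speed $1-2\rho$, and shocks are the places where characteristics collide. For Bernoulli initial conditions a shock fluctuates diffusively, because of the initial randomness~\cite{FF94}. For non-random initial conditions one sees the $t^{1/3}$ fluctuations produced by the dynamics.

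For TASEP much is known about these. Ferrari and Nejjar found a product of two Tracy-Widom distribution functions at a single shock~\cite{FN15}, and a product of three GOE distribution functions at the point where two shocks merge~\cite{FN20}. For a second class particle at a single shock, the one-point law was obtained in~\cite{FGN19} and the finite-dimensional distributions in~\cite{FN24}. Bufetov and Ferrari~\cite{BF22} treated a second class particle in the collision of two shocks generated by blocks of particles.

For $q>0$, Nejjar~\cite{N21,N20} obtained GUE laws, in a double limit, at a special shock where the density jumps from $0$ to $1$. Two obstacles to further progress are named in~\cite{FN20}. The first was the lack of a limit theorem for constant density. It has been removed by Aggarwal, Corwin and Hegde, who proved convergence to the Airy sheet~\cite{ACH1}, and to the KPZ fixed point for initial conditions scaled around one density~\cite{ACH2}. They also proved a decoupling result for colored height functions~\cite{ACH1}. The second obstacle is that the TASEP height is a minimum over step initial conditions~\cite{Sep98}, whereas for $q>0$ this minimum is only an upper bound.

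Here we show that the upper bound is sharp up to a logarithm, for every initial condition (Theorem~\ref{thmMin}). The starting point is the classical comparison of the order of second class particles with a blocking measure~\cite{FKS91,BS09}; overtaking bounds of this kind are also used in~\cite{QS23,ACH2}. Applying it at every site would seem to accumulate a large error. We put it in a product form, for which only one site contributes. The same inequality localizes the relevant randomness, and so replaces the backwards paths of~\cite{FN20}. After that we can follow the scheme of~\cite{FN15,FN20}, which combines localization with slow decorrelation~\cite{CFP12}.

\subsubsection*{The main results}
Let $T$ be a large integer. We observe the system near the space-time point $(0,T)$. The initial height $h_0$ is non-random and may depend on $T$. Define
\begin{equation}
P_v(x,t)=vx+\tfrac12(1-v^2)t,\qquad
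\Phi(x,t)=\max_{|v|\leq1}P_v(x,t).
\end{equation}
Thus $\Phi(x,t)=(t^2+x^2)/(2t)$ for $|x|\leq t$ and $\Phi(x,t)=|x|$ otherwise. This is the limit shape for step initial condition. By the Hopf-Lax formula, $h(0,T)$ is to leading order the minimum of
\begin{equation}
V(y)=h_0(y)+\Phi(y,T),
\end{equation}
and the characteristics through $(0,T)$ start at the minimizers. We need the scaling constants
\begin{equation}
a(v)=2^{-1/3}(1-v^2)_+^{2/3},\qquad b(v)=2^{1/3}(1-v^2)_+^{1/3}.
\end{equation}

Fix $m\geq1$ and densities $0<\rho_1<\dots<\rho_m<1$. Put $v_k=1-2\rho_k$, $a_k=a(v_k)$, $b_k=b(v_k)$ and $\Pi_k(x,t)=P_{v_k}(x,t-T)$. The $k$th characteristic starts at $y_k=-v_kT$. Let $d(y)=T^{-2/3}\min_k|y-y_k|$. We make two assumptions.
\begin{itemize}
\item[(A1)] \emph{Local limits.} For each $k$, the functions
\begin{equation}
f_k^T(u)=\frac{\Pi_k(y,0)-h_0(y)}{a_kT^{1/3}},\qquad y=y_k+b_kT^{2/3}u\in\Z,
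\end{equation}
converge to an upper semicontinuous $f_k:\R\to[-\infty,\infty)$, $f_k\not\equiv-\infty$, in the sense of hypographs. That is, $\limsup f_k^T(u_T)\leq f_k(u)$ whenever $u_T\to u$, and for every $u$ some such sequence has $f_k^T(u_T)\to f_k(u)$.
\item[(A2)] \emph{No further characteristics.} For $|y|\leq T$ we have $V(y)\geq T^{1/3}\omega(d(y))$, where $\omega:[0,\infty)\to\R$ is a fixed non-decreasing function with $\omega(d)/(\log d)^{2/3}\to\infty$ as $d\to\infty$.
\end{itemize}
Let $\cS_1,\dots,\cS_m$ be independent (parabolic) Airy sheets~\cite{DOV22}. Then
\begin{equation}\label{eqFP}
\fh_k(w)=\sup_{u\in\R}\{f_k(u)+\cS_k(u,w)\},\qquad k=1,\dots,m,
\end{equation}
are independent KPZ fixed points at time $1$~\cite{MQR21,NQR20}. We write $\oP(T^{1/3})$ for an error whose supremum over the indicated range, divided by $T^{1/3}$, tends to $0$ in probability.

\begin{thm}\label{ThmMain}
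Let $q\in[0,1)$ and assume \emph{(A1)} and \emph{(A2)}. For each $T$, ASEP can be coupled with $\cS_1,\dots,\cS_m$ so that the following holds for every $R>0$.
\begin{itemize}
\item[(a)] For $|x|,|t-T|\leq RT^{1/3}$,
\begin{equation}
h(x,t)=\min_{1\leq k\leq m}\big\{\Pi_k(x,t)-a_kT^{1/3}\fh_k(0)\big\}+\oP(T^{1/3}).
\end{equation}
\item[(b)] If moreover $\omega(d)/d\to\infty$, then for $|x|,|t-T|\leq RT^{2/3}$,
\begin{equation}
h(x,t)=\min_{1\leq k\leq m}\big\{\Pi_k(x,t)-a_kT^{1/3}\fh_k(w_k)\big\}+\oP(T^{1/3}),
\end{equation}
where $w_k=w_k(x,t)=(x-v_k(t-T))/(b_kT^{2/3})$.
\end{itemize}
\end{thm}

The basic example is
\begin{equation}\label{eqIC}
h_0(y)=\min_{1\leq k\leq m}\Pi_k(y,0)+\Or(1).
\end{equation}
Here the density jumps from $\rho_k$ to $\rho_{k+1}$ at $-(1-\rho_k-\rho_{k+1})T$, and all $m-1$ shocks arrive at the origin at time $T$. Label the particles so that $x_n(t)\geq x$ if and only if $h(x,t)\geq 2n+x$.

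\begin{cor}\label{CorGOE}
For the initial condition \eqref{eqIC} and every $q\in[0,1)$,
\begin{equation}
\lim_{T\to\infty}\Pb\big(x_{\lfloor uT^{1/3}\rfloor}(T+\tau T^{1/3})\geq-sT^{1/3}\big)
=\prod_{k=1}^mF_{\rm GOE}\Big(\frac{s-u/\rho_k+(1-\rho_k)\tau}{\sigma_k}\Big),
\end{equation}
where $\sigma_k=2^{-2/3}\rho_k^{-1/3}(1-\rho_k)^{2/3}$. Theorem~\ref{ThmMain}(b) holds with $\fh_k(w)=2^{1/3}\mathcal{A}^{(k)}_1(2^{-2/3}w)$, for independent Airy$_1$ processes $\mathcal{A}_1^{(k)}$.
\end{cor}
\begin{proof}
We have $f_k=0$ and $V(y)=\frac12T^{1/3}d(y)^2+\Or(1)$ for $|y|\leq T$. For $f_k=0$, \eqref{eqFP} is the stated Airy$_1$ process~\cite{MQR21,NQR20}, and $\Pb(\fh_k(0)\leq r)=F_{\rm GOE}(2^{2/3}r)$~\cite{Jo03}. By Theorem~\ref{ThmMain}(a), the limit is the probability that $P_{v_k}(-s,\tau)-a_k\fh_k(0)\geq 2u-s$ for all $k$. This inequality reads $a_k\fh_k(0)\leq2\rho_k(s-u/\rho_k+(1-\rho_k)\tau)$, and $a_k=2^{5/3}\rho_k\sigma_k$.
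\end{proof}

The case $q=0$, $m=3$ of the product formula is Theorem~1.1 of~\cite{FN20}.\footnote{The parameter $T$ of~\cite{FN20} is $\rho_3-\rho_1$ times ours. In the arXiv version, the factor of $\sigma_k$ depending on $\rho_k$ is printed as the reciprocal of ours. Our value gives $F_{\rm GOE}(2s)$ at density $1/2$, in agreement with~\cite{BFPS07}.} For $q>0$ it is, to our knowledge, new already for a single shock.

Next we follow the shocks microscopically. For $k=1,\dots,m-1$, put a second class particle on an empty site $z_k$, where $z_k/T$ converges to a point of $(-v_k,-v_{k+1})$. Let $Z_1(t)<\dots<Z_{m-1}(t)$ be the ordered positions of these particles. For $i<j$ set
\begin{equation}
Z_{ij}(t)=(1-\rho_i-\rho_j)(t-T)+T^{1/3}\,\frac{a_i\fh_i(-\tau_{ij}/b_i)-a_j\fh_j(\tau_{ij}/b_j)}{2(\rho_j-\rho_i)},
\end{equation}
where $\tau_{ij}=0$ in case (a), and $\tau_{ij}=(\rho_j-\rho_i)(t-T)/T^{2/3}$ in case (b).

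\begin{thm}\label{ThmSecond}
In both cases of Theorem~\ref{ThmMain}, with the same coupling and the same range of $t$,
\begin{equation}
Z_k(t)=\max_{i\leq k}\,\min_{j>k}Z_{ij}(t)+\oP(T^{1/3}),\qquad k=1,\dots,m-1.
\end{equation}
\end{thm}

For $m=2$ and \eqref{eqIC} the limit is a difference of two independent Airy$_1$ processes. This extends the result of~\cite{FN24} for that initial condition to all $q$, and to uniform convergence.

Finally we drop all assumptions on $h_0$, so that infinitely many characteristics may meet. Divide $\Z\cap(-T,T)$ into cells $J_j$ by intersecting it with the intervals $[jT^{2/3},(j+1)T^{2/3})$, and omit empty cells. Let $\hat y_j$ minimize $V$ on $J_j$, and put $V_j=V(\hat y_j)$, $\hat a_j=a(\hat y_j/T)$. Let $\theta_T$ be the unique solution $\theta\leq\min_jV_j$ of
\begin{equation}\label{eqTheta}
\sum_j\exp\Big(-\frac43\Big(\frac{V_j-\theta}{\hat a_jT^{1/3}}\Big)^{3/2}\Big)=1.
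\end{equation}

\begin{thm}\label{ThmAll}
Let $q\in[0,1)$.
\begin{itemize}
\item[(a)] With the supremum taken over all initial conditions,
\begin{equation}
\lim_{K\to\infty}\limsup_{T\to\infty}\,\sup_{h_0}\,\Pb\big(|h(0,T)-\theta_T|>KT^{1/3}\big)=0.
\end{equation}
\item[(b)] If $(\min_jV_j-\theta_T)/T^{1/3}\to\infty$, then $h(0,T)=\theta_T+\oP(T^{1/3})$.
\end{itemize}
\end{thm}

The order $T^{1/3}$ in (a) is optimal, by Corollary~\ref{CorGOE}. As an example for (b), let the density increase linearly from $0$ to $1$ on $[-T,T]$. Then characteristics of all speeds meet at $(0,T)$.

\begin{cor}\label{CorFocus}
If $h_0(y)=-y^2/(2T)+\Or(1)$ for $|y|\leq T$, then
\begin{equation}
h(0,T)=\tfrac12T-2^{-5/3}T^{1/3}(\log T)^{2/3}+\oP(T^{1/3}).
\end{equation}
\end{cor}
\begin{proof}
Replacing all $V_j$ by $T/2$ changes $\theta_T$ by $\Or(1)$. Write $\theta=T/2-DT^{1/3}$ and $A=\frac{4\sqrt2}{3}D^{3/2}$. Then \eqref{eqTheta} becomes $\sum_j\exp(-A/(1-\hat y_j^2/T^2))=1$. For $1\leq A\leq\log T$ this sum is of order $T^{1/3}A^{-1/2}e^{-A}$. Hence $A=\frac13\log T+\Or(\log\log T)$ and $D=2^{-5/3}(\log T)^{2/3}+o(1)$.
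\end{proof}

The exponent $2/3$ in (A2) cannot be lowered. Indeed, take $m=1$, $v_1=0$ and $V(y)=cT^{1/3}(\log(2+d(y)))^{2/3}+\Or(1)$ on $[-T,T]$, with $0<c<2^{-5/3}$. Then (A1) holds, but the last computation gives $\theta_T/T^{1/3}\to-\infty$, so $h(0,T)/T^{1/3}$ is not tight.

Two questions remain open. We do not identify the fluctuations below the scale $T^{1/3}$ in Theorem~\ref{ThmAll}(b). Also, the densities in Theorem~\ref{ThmMain} may not vary with $T$, because the convergence we take from~\cite{ACH1} is for a fixed direction.

\paragraph{Outline.} Section~\ref{SectStep} contains the minimum formula, localization and slow decorrelation. Theorems~\ref{ThmMain} and~\ref{ThmSecond} are deduced in Section~\ref{SectProof}, and Theorem~\ref{ThmAll} in Section~\ref{SectAll}. The one-point estimates are collected in Appendix~\ref{AppBounds}.

\section{ASEP with step initial condition}\label{SectStep}
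A \emph{profile} is a function $\Z\to\Z$ with increments $\pm1$. We evolve all profiles by the basic coupling. Each $x$ carries two Poisson clocks, of rates $p$ and $qp$, running for all real times. When the first rings, $h(x)$ becomes $\min\{h(x-1),h(x+1)\}+1$. When the second rings, it becomes $\max\{h(x-1),h(x+1)\}-1$. These maps commute with adding constants. They preserve the pointwise order of profiles, and also that of particle configurations.

Information crosses $n$ given consecutive sites within time $t$ only if their clocks ring in succession. The probability of this is at most
\begin{equation}\label{eqSpeed}
(2pt)^n/n!\leq e^{-n}\qquad\textrm{for }n\geq2e^2pt.
\end{equation}
Constants $C,c>0$ may depend on $q$ and change from line to line. An event has \emph{overwhelming probability} if its complement has probability $\Or(T^{-n})$ for every $n$.

Let $H(y,s;x,t)$ be the height at $x$ obtained from the step profile $|\cdot-y|$ by using the rings in $(s,t]$. It is $1$-Lipschitz in $x$ and in $y$, and $H(y,s;x,t)\geq|x-y|$. Since $h(\cdot,s)\leq h(y,s)+|\cdot-y|$, every evolving profile satisfies
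\begin{equation}\label{eqSub}
h(x,t)\leq h(y,s)+H(y,s;x,t).
\end{equation}
In particular, $H$ and its centered version
\begin{equation}
H_v(y,s;x,t)=H(y,s;x,t)-P_v(x-y,t-s)
\end{equation}
are subadditive under concatenation. For $|v|\leq1$ we will often use
\begin{equation}\label{eqPlanes}
\begin{gathered}
P_{v'}(x,t)-P_v(x,t)=(v'-v)(x-vt)-\tfrac12(v'-v)^2t,\\
0\leq\Phi(x,t)-P_v(x,t)\leq(x-vt)^2/(2t),
\end{gathered}
\end{equation}
where the last inequality is an equality for $|x|\leq t$.

The limit law enters through the main result of~\cite{ACH1} for ASEP, which in our normalization reads as follows.
\begin{prop}[Aggarwal, Corwin, Hegde]\label{PropSheet}
Fix $q\in[0,1)$ and $v\in(-1,1)$. As $t\to\infty$, the function
\begin{equation}
(u,w)\mapsto-\frac{H_v(b(v)t^{2/3}u,0;\,vt+b(v)t^{2/3}w,t)}{a(v)t^{1/3}},
\end{equation}
interpolated between lattice points, converges in law to the Airy sheet, for the topology of uniform convergence on compact sets.
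\end{prop}

\subsubsection*{The minimum formula}
\begin{thm}\label{thmMin}
Let $h_0$ be any profile, $N,t\geq1$ and $r\geq0$. With probability at least $1-Ct(N+t)e^{-cr}$,
\begin{equation}\label{eqMin}
0\leq\min_{y\in\Z}\{h_0(y)+H(y,0;x,s)\}-h(x,s)\leq r
\end{equation}
for all $|x|\leq N$ and $0\leq s\leq t$. The constants depend only on $q$.
\end{thm}

For a profile $\psi$ and an interval $I\subset\Z$, let
\begin{equation}
\psi^I(x)=\min_{y\in I}\{\psi(y)+|x-y|\}.
\end{equation}
This is the highest profile agreeing with $\psi$ on $I$. Its configuration is full to the left of $I$ and empty to the right. The proof of Theorem~\ref{thmMin} rests on the effect of a single cut.

\begin{lem}\label{lemCut}
Let $z\in\Z$, and let $h,h^-,h^+$ start from $h_0$, $h_0^{(-\infty,z]}$, $h_0^{[z,\infty)}$. Then $h^\pm-h\in\{0,2,4,\dots\}$, and for $t\geq1$, $r\geq0$,
\begin{equation}
\Pb\Big(\sup_{x\in\Z,\,s\leq t}\big(h^-(x,s)-h(x,s)\big)\big(h^+(x,s)-h(x,s)\big)>r\Big)\leq Cte^{-cr}.
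\end{equation}
The constants depend only on $q$.
\end{lem}
\begin{proof}
The first claim follows from monotonicity and parity. For the second we may replace $h_0$ by $h_0^{[-M,M]}$ and let $M\to\infty$ at the end, by \eqref{eqSpeed} and Fatou's lemma.

The three configurations satisfy $\eta^-\leq\eta\leq\eta^+$ initially, hence always. Call $x$ a discrepancy if $\eta_x^-=0$ and $\eta_x^+=1$. The number of discrepancies is finite and conserved. Let $\xi(s)$ be the word obtained by reading the values of $\eta(s)$ at the discrepancies from left to right. Then $\xi(0)=0\cdots01\cdots1$. Let $\inv\xi$ be the number of pairs $i<j$ with $\xi_i=1$ and $\xi_j=0$.

We have $h^-=h$ far to the left and $h^+=h$ far to the right. Summing increments, $(h^--h)(x)$ is twice the number of discrepancies with value $1$ at sites $<x$. Likewise $(h^+-h)(x)$ is twice the number of discrepancies with value $0$ at sites $\geq x$. Therefore
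\begin{equation}\label{eqProd}
(h^--h)(h^+-h)\leq4\inv\xi.
\end{equation}

A ring at $x$ acts on the sites $x-1,x$. If they are not both discrepancies, then any discrepancy which moves carries its value along, and $\xi$ is unchanged. If both are discrepancies, then $(\eta^-,\eta^+)$ is unchanged, and the two letters change by $10\to01$ at rate $p$ and $01\to10$ at rate $qp$. Rings of the second kind are invisible to $(\eta^-,\eta^+)$, so we can generate them by separate independent clocks. Given the whole trajectory of $(\eta^-,\eta^+)$, the word is thus a finite Markov chain in which a prescribed, time-dependent set of adjacent pairs is updated with these rates.

The measure $q^{\inv\xi}$ is reversible for the update of each pair, and it dominates the initial law. Hence the conditional probability of $\xi(s)=\xi$ is at most $q^{\inv\xi}$ at all times. Words with given content and $n$ inversions are encoded by partitions of $n$, so there are at most $e^{C\sqrt n}$ of them. Each has at most $n+1$ adjacent pairs $01$. Since $\inv\xi$ changes by $\pm1$, counting the expected number of transitions from $n$ to $n+1$ gives
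\begin{equation}
\Pb\big(\sup\nolimits_{s\leq t}\inv\xi(s)>n\big)\leq t\,qp\,(n+1)e^{C\sqrt n}q^n\leq Cte^{-cn}.
\end{equation}
Take $n=\lfloor r/4\rfloor$ and use \eqref{eqProd}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMin}]
The first inequality is \eqref{eqSub}. Let $M=\lceil N+2e^2pt+r\rceil$, and for $|j|\leq M$ let $h^j$ start from $h_0^{[-M,j]}$. By \eqref{eqSpeed}, $h^M=h$ on $[-N,N]\times[0,t]$ outside an event of probability $2e^{-r}$.

For $j>-M$, cut $h_0^{[-M,j]}$ at $j-1$. The left part evolves as $h^{j-1}$. The right part is $h_0^{[j-1,j]}=h_0(y_j')+|\cdot-y_j'|$, where $y_j'$ is the one of $j-1,j$ at which $h_0$ is lower. By Lemma~\ref{lemCut}, outside an event of probability $CMte^{-cr}$,
\begin{equation}\label{eqChain}
\big(h^{j-1}(x,s)-h^j(x,s)\big)\big(h_0(y_j')+H(y_j',0;x,s)-h^j(x,s)\big)\leq r
\end{equation}
for all $j$, $x$ and $s\leq t$.

Given $(x,s)$, take the smallest $j$ with $h^j(x,s)=h^M(x,s)$. If $j=-M$, this common value is $h_0(-M)+H(-M,0;x,s)$. Otherwise the first factor in \eqref{eqChain} is at least $2$, so the second is at most $r$. In both cases \eqref{eqMin} follows. The term $r$ in $M$ is absorbed by decreasing $c$.
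\end{proof}

By the Markov property, both results also apply from any fixed time on, to profiles determined by the earlier rings. We will use them with $r=\log^2T$, and they then hold with overwhelming probability.

\subsubsection*{Localization}
\begin{thm}[Localization]\label{thmLoc}
There is $R_0$ such that the following holds for all large $T$. Let $t\in[T/2,T]$, $v=(x-y)/t$ and $R\geq R_0$, with $|v|+RT^{-1/3}\leq1$. Then there is a random variable $H^{\rm loc}$, depending only on the rings in the cylinder
\begin{equation}
\{(z,s):\ 0\leq s\leq t,\ |z-y-vs|\leq3RT^{2/3}\},
\end{equation}
such that $\Pb(H^{\rm loc}\neq H(y,0;x,t))\leq Ce^{-cR^2}+T^{-10}$.
\end{thm}

For the proof we need a lower bound on $H_v$ which is uniform in the endpoints. We get it by prolonging to two fixed points, as is done for last passage percolation in~\cite{BSS14}.

\begin{lem}\label{lemMax}
Let $|v|\leq1$, $t_0\geq0$, $\Delta\geq1$, and fix a space-time line of speed $v$. Consider all pairs $(y,t_1)$, $(x,t_2)$ at horizontal distance less than $\Delta^{2/3}$ from the line, with $0\leq t_1\leq t_2\leq t_0$, $t_1\leq\Delta$ and $t_2\geq t_0-\Delta$. There is $C_0$, depending only on $q$, such that for $s\geq0$,
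\begin{equation}
\Pb\big(\inf H_v(y,t_1;x,t_2)<-s\,a(v)(t_0+2\Delta)^{1/3}-2C_0\Delta^{1/3}\big)\leq4e^{-\frac43s^{3/2}}.
\end{equation}
\end{lem}
\begin{proof}
As $H$ is piecewise constant and right-continuous in both times, it suffices to let them range over a finite set. Choose lattice points $A=(y_*,-\Delta)$ and $B=(x_*,t_0+\Delta)$ within distance $1$ of the line, with $|x_*-y_*|\geq|v|(t_0+2\Delta)$. The pieces from $A$ to $(y,t_1)$ and from $(x,t_2)$ to $B$ have duration in $[\Delta,2\Delta]$. By \eqref{eqPlanes} and \eqref{eqHigh}, we can fix $C_0$ so that each given piece has $H_v\leq C_0\Delta^{1/3}$ with probability at least $1/2$. Put $r=s\,a(v)(t_0+2\Delta)^{1/3}$.

On the event in the lemma, select a violating pair with the smallest $t_2$. The selection uses only rings up to time $t_2$, so it is independent of the piece leading to $B$. By subadditivity, the event has at most twice the probability that $H_v(y,t_1;B)<-r-C_0\Delta^{1/3}$ for some admissible $(y,t_1)$. On this second event, select such a point with the largest $t_1$. This uses only rings after $t_1$. So the second event has probability at most $2\Pb(H_v(A;B)<-r)$. Now apply \eqref{eqLow}, using $\Phi\geq P_v$ and the fact that $a(v)$ decreases in $|v|$.
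\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmLoc}]
Take $y=0$ and put $W=RT^{2/3}$. We first show that, outside an event of probability $Ce^{-cR^2}$,
\begin{equation}\label{eqDetour}
H(0,0;z,s)+H(z,s;x,t)\geq H(0,0;x,t)+\tfrac14R^2T^{1/3}
\end{equation}
whenever $0\leq s\leq t$ and $|z-vs|\geq W$.

Consider the points with $nW\leq\pm(z-vs)<(n+1)W$, for a fixed sign and $n\geq1$. Let $v'=v\pm W/T\in[-1,1]$. By \eqref{eqPlanes},
\begin{equation}
H_v(0,0;z,s)\geq H_{v'}(0,0;z,s)+\tfrac12nR^2T^{1/3}.
\end{equation}
Apply Lemma~\ref{lemMax} to the line of speed $v'$ through the origin, with $t_0=t$ and $\Delta=(3nR)^{3/2}T$. If $R_0$ is large, it gives $H_{v'}(0,0;z,s)\geq-\frac14nR^2T^{1/3}$ for all these points, except with probability $4\exp(-cn^{3/4}R^{9/4})$. Summing over $n$ and the sign, $H_v(0,0;z,s)\geq\frac14R^2T^{1/3}$ whenever $|z-vs|\geq W$, except with probability $Ce^{-cR^2}$. The lines of speed $v\mp W/T$ through $(x,t)$ give the same bound for $H_v(z,s;x,t)$. By \eqref{eqHigh}, $H_v(0,0;x,t)\leq\frac14R^2T^{1/3}$ except with probability $Ce^{-cR^2}$. This proves \eqref{eqDetour}.

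Now start from $|\cdot|$, and at each integer time $i\in(0,t)$ replace the current profile $\psi$ by $\psi^{I_i}$, where $I_i=[\ell_i^-,\ell_i^+]=[\lfloor vi-W\rfloor,\lceil vi+W\rceil]$. Let $H^{(i)}$ be the height at $(x,t)$ if only the first $i$ replacements are made. We claim that $H^{(i)}=H^{(0)}$ for all $i$, on the intersection of \eqref{eqDetour} with an event of overwhelming probability.

Suppose that $H^{(i-1)}=H^{(0)}$, and let $\psi$ be the profile just before the $i$th replacement. Its evolution has height $H^{(0)}$ at $(x,t)$. Replacements only raise the profile, so $\psi\geq H(0,0;\cdot,i)$. By Theorem~\ref{thmMin} and \eqref{eqDetour}, the evolution of $\psi^{[\ell_i^+,\infty)}$ has height at $(x,t)$ at least
\begin{equation}
\min_{z\geq\ell_i^+}\{\psi(z)+H(z,i;x,t)\}-\log^2T>H^{(0)}+\log^2T.
\end{equation}
Here the terms $z<\ell_i^+$ could be omitted because $H$ is $1$-Lipschitz in $z$. In Lemma~\ref{lemCut}, for the cut of $\psi$ at $\ell_i^+$, the second factor thus exceeds $\log^2T$. So the first factor vanishes, and $\psi^{(-\infty,\ell_i^+]}$ also leads to the height $H^{(0)}$. Cutting this profile at $\ell_i^-$ and arguing symmetrically, we get $H^{(i)}=H^{(0)}$. A union bound over $i$ proves the claim.

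Let $H^{\rm loc}$ be the height at $(x,t)$ when all replacements are made and all rings outside the cylinder are deleted. A replacement retains only the heights on $I_i$. By \eqref{eqSpeed}, with overwhelming probability no deleted ring in $(i-1,i]$ influences these heights, for any $i$, and none in the last time interval influences $(x,t)$. The deletion then has no effect on the result.
\end{proof}

\subsubsection*{Slow decorrelation}
\begin{thm}[Slow decorrelation]\label{thmSlow}
Fix $v\in(-1,1)$ and $R>0$. Let $T'=T-T^{5/6}$ and $z=\lfloor x-v(t-T')\rfloor$. Then, for $|y+vT|,|x|,|t-T|\leq RT^{2/3}$,
\begin{equation}
H_v(y,0;x,t)=H_v(y,0;z,T')+\oP(T^{1/3}).
\end{equation}
\end{thm}
\begin{proof}
With overwhelming probability,
\begin{equation}\label{eqCrude}
|H(y',s;x',t')-\Phi(x'-y',t'-s)|\leq(1+t'-s)^{1/3}\log^3T
\end{equation}
for $s\in\{0,T'\}$, all $t'\in[s,2T]$, and all $x',y'$ with $\min\{|x'|,|y'|\}\leq2T$. For $|x'-y'|\geq T^2$ this follows from \eqref{eqSpeed}. For the other pairs, use Lemma~\ref{lemTails} and a union bound when $t'-s$ is an integer. To pass to real times, note that with overwhelming probability none of the sites involved has more than $\log^2T$ rings in any of the unit time intervals.

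Subadditivity and \eqref{eqCrude} give
\begin{equation}\label{eqSlowUp}
H_v(y,0;x,t)\leq H_v(y,0;z,T')+T^{3/10}\leq2T^{1/3}\log^3T.
\end{equation}
Conversely, apply Theorem~\ref{thmMin} from time $T'$ to each profile $H(y,0;\cdot,T')$. Together with \eqref{eqCrude}, it yields a site $z'$ such that
\begin{equation}
H_v(y,0;x,t)\geq H_v(y,0;z',T')+(\Phi-P_v)(x-z',t-T')-T^{3/10}.
\end{equation}
The first term on the right is at least $-T^{1/3}\log^3T$, and the second is non-negative. If $|z'-z|>T^{5/8}$, then the second is at least $cT^{5/12}$, by \eqref{eqPlanes} with $v'=v\pm\frac12T^{-5/24}$. This contradicts \eqref{eqSlowUp}. Hence $|z'-z|\leq T^{5/8}=o(T^{2/3})$. By Proposition~\ref{PropSheet} at time $T'$ and the continuity of the Airy sheet, replacing $z'$ by $z$ in the first term costs $\oP(T^{1/3})$.
\end{proof}

\section{Proof of Theorems~\ref{ThmMain} and~\ref{ThmSecond}}\label{SectProof}
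We treat both cases together. Let $\gamma=1/3$ in case (a) and $\gamma=2/3$ in case (b), and let $\cW_T=\{(x,t):|x|,|t-T|\leq RT^\gamma\}$. The argument has three parts.
\begin{enumerate}
\item We write $h$ as a minimum over starting points and discard those far from $y_1,\dots,y_m$ (Steps I and II).
\item We show that the $m$ remaining groups see independent Airy sheets, and take the limit (Steps III and IV).
\item We locate each second class particle by comparing the two halves of the initial condition (Step V).
\end{enumerate}

\paragraph{I. Decomposition into step initial conditions.}
By Theorem~\ref{thmMin}, on $\cW_T$ we have
\begin{equation}\label{eqStepI}
h(x,t)=\min_{y\in\Z}\{h_0(y)+H(y,0;x,t)\}+\oP(T^{1/3}).
\end{equation}

\paragraph{II. Removing distant starting points.}
Let $k(y)$ be the index of a point $y_k$ closest to $y$.
\begin{lem}\label{lemFar}
There are $\e_L\to0$ such that, for every large integer $L$ and all large $T$, with probability at least $1-\e_L$,
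\begin{equation}\label{eqFar}
h_0(y)+H(y,0;x,t)\geq\Pi_{k(y)}(x,t)+\tfrac14\omega(L)T^{1/3}
\end{equation}
for all $(x,t)\in\cW_T$ and all $y$ with $d(y)>L$.
\end{lem}
\begin{proof}
Group the sites with $|y|\leq T$ and $d(y)>L$ according to $k=k(y)$, the sign of $y-y_k$, and the integer $n\geq L$ with $n<d(y)\leq n+1$. For each $n$ there are at most $2m$ groups. Choose $y^\circ$ in a group and put $v=-y^\circ/T$. For $y$ in this group and $(x,t)\in\cW_T$, \eqref{eqPlanes} and (A2) give
\begin{equation}\label{eqFarDet}
\begin{aligned}
h_0(y)+P_v(x-y,t)&=V(y)-\frac{(y-y^\circ)^2}{2T}+P_v(x,t-T)\\
&\geq\Pi_k(x,t)+(\omega(n)-\tfrac12)T^{1/3}-2RT^\gamma|v-v_k|.
\end{aligned}
\end{equation}
Since $|v-v_k|\leq\min\{2,(n+1)T^{-1/3}\}$, the subtracted term is at most $4RT^{1/3}$ in case (a), and at most $2R(n+1)T^{1/3}$ in case (b). So for large $L$, \eqref{eqFarDet} is at least $\Pi_k(x,t)+\frac34\omega(n)T^{1/3}$.

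Apply Lemma~\ref{lemMax} to the line of speed $v$ through $(0,T)$, with $t_0=2T$ and $\Delta=(2R+2)^{3/2}T$. It gives $H_v(y,0;x,t)\geq-\frac12\omega(n)T^{1/3}$ on the whole group and window, except with probability $4\exp(-c_R\,\omega(n)^{3/2})$. These probabilities are summable in $n$, because $\omega(n)^{3/2}/\log n\to\infty$.

Finally, if $\pm y>T$, then
\begin{equation}
h_0(y)+H(y,0;x,t)\geq h_0(y)+|x-y|\geq h_0(\pm T)+P_{\mp1}(x\mp T,t),
\end{equation}
and \eqref{eqFarDet} applies with $y=y^\circ=\pm T$.
\end{proof}

\paragraph{III. Asymptotic independence.}
With $T'=T-T^{5/6}$, define
\begin{equation}
\cS_k^T(u,w)=-\frac{H_{v_k}(y_k+b_kT^{2/3}u,0;\,y_k+v_kT'+b_kT^{2/3}w,T')}{a_kT^{1/3}},
\end{equation}
interpolated between lattice points. Each $\cS_k^T$ converges in law to the Airy sheet, by Proposition~\ref{PropSheet} and translation invariance.

A compact set of $(u,w)$ involves $\Or(T^{4/3})$ pairs of lattice points. Apply Theorem~\ref{thmLoc} to each of them, with $T^{1/12}$ in place of $R$. With probability tending to $1$, $\cS_k^T$ agrees on the compact set with a function of the rings in $[0,T']$ within distance $4T^{3/4}$ of the $k$th characteristic. Up to time $T'$, the $i$th and $j$th characteristics are at least $|v_i-v_j|T^{5/6}$ apart. So these $m$ regions are pairwise disjoint, and $(\cS_k^T)_{k\leq m}$ converges in law to $m$ independent sheets.

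By Skorokhod's theorem we can couple the clocks, for each $T$, with $(\cS_k)_{k\leq m}$ so that the convergence is almost sure. This coupling does not depend on $h_0$. By Theorem~\ref{thmSlow}, for every fixed $L$,
\begin{equation}\label{eqNear}
h_0(y)+H(y,0;x,t)=\Pi_k(x,t)-a_kT^{1/3}\big(f_k^T(u)+\cS_k(u,w_k)\big)+\oP(T^{1/3})
\end{equation}
for $(x,t)\in\cW_T$ and $y=y_k+b_kT^{2/3}u$ with $b_k|u|\leq L$.

\paragraph{IV. The limit of the minimum.}
Let $U_k$ be the set of limit points of $w_k(x,t)$ with $(x,t)\in\cW_T$. It is $\{0\}$ in case (a) and a compact interval in case (b). Insert \eqref{eqNear}, with arbitrarily large constants in place of $L$, into \eqref{eqFar}. Let $T\to\infty$, using the sequences from (A1) for which $f_k^T(u_T)\to f_k(u)$. We find that, with probability at least $1-\e_L$,
\begin{equation}
a_k\big(f_k(u)+\cS_k(u,w)\big)\leq-\tfrac14\omega(L)\qquad\textrm{for }b_k|u|>L,\ w\in U_k.
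\end{equation}
The function $f_k$ is finite somewhere and locally bounded above. Thus $\fh_k$ is almost surely finite and continuous on $U_k$. With probability tending to $1$ as $L\to\infty$, the supremum \eqref{eqFP} is attained in $b_k|u|<L$ and satisfies $a_k\fh_k(w)>1-\frac14\omega(L)$, for all $k$ and $w\in U_k$.

On this event, (A1) implies
\begin{equation}
\max_{b_k|u|\leq L}\{f_k^T(u)+\cS_k(u,w)\}\to\fh_k(w),\qquad w\in U_k.
\end{equation}
The left side is equicontinuous in $w$ on compact sets. So the convergence is uniform, and in case (a) we may replace $w_k=\Or(T^{-1/3})$ by $0$. By \eqref{eqFar} and \eqref{eqNear}, the sites with $d(y)>L$ do not attain the minimum in \eqref{eqStepI}, outside a further event of probability $\e_L+o(1)$. Letting $T\to\infty$ and then $L\to\infty$ proves Theorem~\ref{ThmMain}.

\paragraph{V. Second class particles.}
Let $\tilde h$ be the height function which counts particles of both classes, normalized to equal $h$ far to the left. Then
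\begin{equation}\label{eqCount}
h(x,t)-\tilde h(x,t)=2\,\#\{i:Z_i(t)<x\}.
\end{equation}
Fix $k$. Let $h^\pm$ and $\tilde h^\pm$ arise from cutting $h_0$ and $\tilde h_0$ at $z_k$, and let $g^\pm$ arise from cutting $h_0$ at $z_k+1$. By monotonicity, $\tilde h^\pm$ and $g^\pm$ stay within $2m$ of $h^\pm$. Comparing initial profiles also gives
\begin{equation}\label{eqCompare}
\tilde h^-\geq h-2(k-1),\qquad g^+\geq\tilde h+2k.
\end{equation}
Apply Lemma~\ref{lemCut} to $(\tilde h,\tilde h^\pm)$ and to $(h,g^\pm)$. With overwhelming probability the following then holds for all $x$ and $t\leq2T$. If $h^+-h^-\geq T^{1/4}$ at $(x,t)$, then $\tilde h=\tilde h^-$ there, so $Z_k(t)\geq x$ by \eqref{eqCount} and \eqref{eqCompare}. If $h^--h^+\geq T^{1/4}$ at $(x,t)$, then $h=g^+$ there, so $Z_k(t)<x$.

The initial profile of $h^-$ satisfies (A1) and (A2) for the densities $\rho_1,\dots,\rho_k$, with $\omega(\cdot/C)$ in place of $\omega$. Indeed, its function $V$ is unchanged for $y\leq z_k$ and is at least $V(z_k)$ for $y>z_k$, and $d(z_k)$ is of order $T^{1/3}$. The same holds for $h^+$ and $\rho_{k+1},\dots,\rho_m$. Write $\Lambda_i(x,t)$ for the $i$th term of the minimum in Theorem~\ref{ThmMain}. That theorem gives, on $\cW_T$ and for every $R$,
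\begin{equation}
h^--h^+=\min_{i\leq k}\Lambda_i-\min_{j>k}\Lambda_j+\oP(T^{1/3}).
\end{equation}
For $i<j$ and $|x-Z_{ij}(t)|\leq T^{1/2}$ in the window, the continuity of $\fh_i,\fh_j$ gives
\begin{equation}
\Lambda_i(x,t)-\Lambda_j(x,t)=2(\rho_j-\rho_i)(x-Z_{ij}(t))+\oP(T^{1/3}).
\end{equation}
In the rest of the window the error is of order $T^{1/3}$ in probability, and the linear term dominates.

Let $Z^*(t)=\max_{i\leq k}\min_{j>k}Z_{ij}(t)$ and $\delta>0$. At $x=\lfloor Z^*(t)-\delta T^{1/3}\rfloor$, some $\Lambda_i$ with $i\leq k$ lies below all $\Lambda_j$ with $j>k$ by at least $c\delta T^{1/3}$. Hence $Z_k(t)\geq x$. At $x=\lceil Z^*(t)+\delta T^{1/3}\rceil$, every $\Lambda_i$ with $i\leq k$ exceeds some $\Lambda_j$ with $j>k$ by at least $c\delta T^{1/3}$. Hence $Z_k(t)<x$. For all $t$ in the given range, both points lie in a window with a larger constant $R$, with probability arbitrarily close to $1$. This proves Theorem~\ref{ThmSecond}.

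\section{Proof of Theorem~\ref{ThmAll}}\label{SectAll}
Equation \eqref{eqTheta} says that about one cell is expected to bring the height down to $\theta_T$. The same mechanism governs the maximum of the Airy$_2$ process over a long interval, see~\cite{BB24}. We use a union bound in one direction and independence of distant cells in the other. Put
\begin{equation}
D_j=\frac{V_j-\theta_T}{T^{1/3}},\qquad D=\min_jD_j,\qquad s_j=\frac{D_j}{\hat a_j},\qquad\pi_j=e^{-\frac43s_j^{3/2}}.
\end{equation}
Then $s_j\geq D_j\geq0$ and $\sum_j\pi_j=1$. There are at most $3T^{1/3}$ cells, so $D\leq\log T$. All estimates below are uniform in $h_0$.

\paragraph{I. Lower bound.}
Fix $K>0$. For the cell $J_j$, let $s=K+\min\{s_j,\log T\}$ and $M=\lceil s\rceil\geq K+D$. Divide the cell into $M$ intervals of length $T^{2/3}/M$. Take a site $y^\circ$ in one of them and put $v=-y^\circ/T$. Apply Lemma~\ref{lemMax} to the line through $(y^\circ,0)$ and $(0,T)$, with $t_0=T$ and $\Delta=TM^{-3/2}$. Except with probability $4e^{-\frac43s^{3/2}}$, all $y$ in the interval satisfy
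\begin{equation}
\begin{aligned}
h_0(y)+H(y,0;0,T)&=V(y)-\frac{(y-y^\circ)^2}{2T}+H_v(y,0;0,T)\\
&\geq V_j-T^{1/3}\big(s\,a(v)+CM^{-1/2}\big).
\end{aligned}
\end{equation}
The function $a$ is at most $1$ and is H\"older continuous with exponent $2/3$. Hence $s\,a(v)\leq K+D_j+CT^{-2/9}\log T$. Moreover, $s^{3/2}\geq(s-K)^{3/2}+K\sqrt s$, so the exceptional probability for the whole cell is at most $4(s+1)e^{-K\sqrt s}(\pi_j+T^{-1})$.

For $|y|\geq T$ we always have $h_0(y)+H(y,0;0,T)\geq V(y)\geq\theta_T-2$. Summing over $j$ and using Theorem~\ref{thmMin}, we obtain for large $T$
\begin{equation}
\Pb\Big(\frac{h(0,T)-\theta_T}{T^{1/3}}<-2K-\frac{C}{\sqrt{K+D}}\Big)\leq8\sup_{s\geq K+D}(s+1)e^{-K\sqrt s}+o(1).
\end{equation}
Letting $K\to\infty$ gives the lower bound in (a). For (b), where $D\to\infty$, take $K$ fixed and arbitrarily small.

\paragraph{II. Upper bound.}
We show that for each $\delta\in(0,1)$ there is $D_0$ such that, for all large $T$,
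\begin{equation}\label{eqUpper}
\Pb\big(h(0,T)>\theta_T+4\delta T^{1/3}\big)\leq\delta\qquad\textrm{if }D\geq D_0.
\end{equation}
This completes (b). It also completes (a): if $D<D_0$, then \eqref{eqSub} and \eqref{eqHigh}, at the site $\hat y_j$ with $D_j=D$, give $\Pb(h(0,T)>\theta_T+KT^{1/3})\leq Ce^{-c(K-D_0)}$.

Discard the cells with $\pi_j<T^{-1/2}$. The others have total weight at least $1/2$, and they satisfy $s_j\leq(\log T)^{2/3}$. As $D_j\geq1$, this forces $\hat a_j\geq(\log T)^{-2/3}$, and so $1-|\hat y_j|/T\geq1/(2\log T)$. Sort these cells by $n=\lfloor s_j\rfloor\geq D_0-1$. If $D_0$ is large, then $\sum_{n\geq D_0-1}n^{-2}<1/2$, so some class has weight at least $n^{-2}$. Within this class, the heaviest residue class $\mathcal J$ of indices modulo $n^6$ satisfies
\begin{equation}\label{eqWeight}
\sum_{j\in\mathcal J}\pi_j\geq n^{-8}.
\end{equation}

Let $t=(1-n^{-2})T$, $\hat x_j=\lfloor\hat y_j/n^2\rfloor$ and $H_j=H(\hat y_j,0;\hat x_j,t)$. The point $(\hat x_j,t)$ is within distance $1$ of the segment from $(\hat y_j,0)$ to $(0,T)$. Consider the events
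\begin{equation}
A_j=\big\{H_j\leq\Phi(\hat x_j-\hat y_j,t)-(D_j-2\delta)T^{1/3}\big\},\qquad j\in\mathcal J.
\end{equation}
We use Lemma~\ref{lemSharp} with $s=s_j-\delta$. The deviation below $\Phi$ in that lemma is at least $((D_j-\delta)(1-n^{-2})-o(1))T^{1/3}$. Since $D_j\leq n+1$, this exceeds $(D_j-2\delta)T^{1/3}$ for large $D_0$ and $T$. The standard asymptotics $1-F_{\rm GUE}(s)\sim(16\pi s^{3/2})^{-1}e^{-\frac43s^{3/2}}$ then yields
\begin{equation}\label{eqAj}
\Pb(A_j)\geq c\,n^{-3/2}e^{\delta\sqrt n}\pi_j-t^{-3/5}\geq2n^9\pi_j.
\end{equation}

Apply Theorem~\ref{thmLoc} to each $H_j$ with $R=n^3$. The axes of the cylinders are at least $(n^6-1)n^{-2}T^{2/3}-2>6n^3T^{2/3}$ apart, so the variables $H_j^{\rm loc}$, $j\in\mathcal J$, are independent. Since $\pi_j\geq\max\{T^{-1/2},e^{-2n^{3/2}}\}$,
\begin{equation}
\Pb(H_j^{\rm loc}\neq H_j)\leq Ce^{-cn^6}+T^{-10}\leq\pi_j/n.
\end{equation}
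With \eqref{eqWeight} and \eqref{eqAj}, the probability that no $A_j$ occurs is therefore at most $e^{-n}+1/n$.

Otherwise, take the least $j$ for which $A_j$ occurs. It is determined by the rings up to time $t$. By \eqref{eqHigh}, $H(\hat x_j,t;0,T)\leq\Phi(\hat x_j,T-t)+\delta T^{1/3}$ except with conditional probability $Ce^{-c\delta n^{2/3}}$. Then \eqref{eqSub} gives
\begin{equation}
h(0,T)\leq V_j-(D_j-3\delta)T^{1/3}+2=\theta_T+3\delta T^{1/3}+2.
\end{equation}
For large $D_0$ the exceptional probabilities add up to at most $\delta$. This proves \eqref{eqUpper} and Theorem~\ref{ThmAll}.

\appendix
\section{Some bounds}\label{AppBounds}
Here $H=H(0,0;x,t)$ and $\Phi=\Phi(x,t)$. By symmetry we assume $x\geq0$ in the proofs. We derive the bounds from known results because we need them uniformly in the direction.

\begin{lem}\label{lemTails}
For all $x\in\Z$, $t\geq1$ and $s\geq0$,
\begin{align}
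\Pb\big(H<\Phi-s\,a(x/t)t^{1/3}\big)&\leq e^{-\frac43s^{3/2}},\label{eqLow}\\
\Pb\big(H>\Phi+st^{1/3}\big)&\leq Ce^{-cs}.\label{eqHigh}
\end{align}
\end{lem}

\begin{lem}\label{lemSharp}
For all large $t$, $|x|\leq t-t/\log^2t$ and $0\leq s\leq\log t$,
\begin{equation}
\Pb\big(H\leq\Phi-s\,a(x/t)t^{1/3}+t^{1/4}\big)\geq1-F_{\rm GUE}(s)-t^{-3/5}.
\end{equation}
\end{lem}

\begin{proof}[Proof of \eqref{eqLow}]
We use the exponential moment identity of Rains and of Emrah, Janjigian and Sepp\"al\"ainen~\cite{Ra00,EJS20}. It was carried over to ASEP, and applied to this tail, by Landon and Sosoe~\cite{LS23}. We include a derivation.

Let $\alpha<\beta$ and $\lambda=\beta-\alpha$. Consider profiles on $[-N,N]$, with the usual dynamics in the interior. The height at $-N$ rises by $2$ at rate $pe^{-\alpha}/(2\cosh\alpha)$ and falls by $2$ at rate $qpe^{\alpha}/(2\cosh\alpha)$, whenever the result is a profile. At $N$ the corresponding rates are $pe^{\beta}/(2\cosh\beta)$ and $qpe^{-\beta}/(2\cosh\beta)$. Let $\mu(h)=e^{\beta h(N)-\alpha h(-N)}$, and let $\nabla_-,\nabla_+$ be the first and last increments of $h$.

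We compute the net flow of $\mu$ into $h$, divided by $\mu(h)$, using $p-qp=1$. The interior contributes the number of local maxima minus the number of local minima, which is $(\nabla_--\nabla_+)/2$. The two ends contribute $(\tanh\alpha-\nabla_-)/2$ and $(\nabla_+-\tanh\beta)/2$. The sum does not depend on $h$. So in time $t$ the measure $\mu$ is multiplied by $e^{t(\tanh\alpha-\tanh\beta)/2}$.

Let $B$ be the random profile with $B(0)=0$ and independent increments, of mean $\tanh\alpha$ to the left of $0$ and $\tanh\beta$ to the right. Let $B_t$ be its evolution. Up to a constant factor, $\mu=\sum_{j\in2\Z}e^{\lambda j}\,{\rm Law}(j+B)$. The mass of $\{h(x)=n\}$ at time $t$ is thus proportional to $e^{\lambda n}\E e^{-\lambda B_t(x)}$. Consequently,
\begin{equation}
\E e^{-\lambda B_t(x)}=e^{t(\tanh\alpha-\tanh\beta)/2}\Big(\frac{\cosh\alpha}{\cosh\beta}\Big)^x
=\exp\Big(-\int_{\tanh\alpha}^{\tanh\beta}\frac{P_w(x,t)}{1-w^2}\,dw\Big).
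\end{equation}
Since $B\leq|\cdot|$, \eqref{eqSpeed} shows that $B_t(x)\leq H$ with probability tending to $1$ as $N\to\infty$.

Put $v=x/t$, $r=s\,a(v)t^{1/3}$ and $\delta=\sqrt{2r/t}$. If $\delta\geq1-v$, then $\Phi-r\leq x$ and the event is empty. Otherwise choose $\tanh\alpha=v-\delta$ and $\tanh\beta=v+\delta$. Markov's inequality and the convexity of $1/(1-w^2)$ give
\begin{equation}
-\log\Pb(H<\Phi-r)\geq\int_{v-\delta}^{v+\delta}\frac{r-\frac t2(w-v)^2}{1-w^2}\,dw\geq\frac{4r\delta}{3(1-v^2)}=\frac43s^{3/2}.
\end{equation}
\end{proof}

\begin{proof}[Proof of \eqref{eqHigh} and Lemma~\ref{lemSharp}]
We first reduce to TASEP. Let $\mathcal N=(H-x)/2$ be the number of particles at sites $\geq x$. Write $\mathcal N^0,H^0$ for these quantities when $q=0$. Borodin and Olshanski~\cite{BO17} proved that, for $0<q<1$ and $\zeta>0$,
\begin{equation}
\E\prod_{i\geq0}\frac1{1+\zeta q^{\mathcal N+i}}=\E\prod_{z\in\mathcal Z}\frac1{1+\zeta q^z}.
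\end{equation}
Here $\mathcal Z$, the discrete Laguerre ensemble, is a random set of integers which is bounded below. In our time units its law depends on $x$ and $t$, but not on $q$. Taking $\zeta=q^{1/2-n}$ and $q\to0$ shows that $\min\mathcal Z$ has the law of $\mathcal N^0$. Now take $\zeta=q^{-n-k}$ with $k\geq0$. The left side is at least $\Pb(\mathcal N\geq n+2k)-q^k/(1-q)$, and the right side is at most $\Pb(\mathcal N^0>n)+q^k$. Hence, for all real $\ell$ and $r\geq0$,
\begin{equation}\label{eqToTASEP}
\Pb(H>\ell+r)\leq\Pb(H^0>\ell)+Ce^{-cr}.
\end{equation}

For $\ell=2n+x$ with $n\geq1$ we have $\Pb(H^0\geq\ell)=\Pb(G\leq t)$, where $G$ is the largest eigenvalue of $XX^*$ and $X$ is an $n\times(n+x)$ matrix of independent standard complex Gaussians~\cite{Jo00}. Put
\begin{equation}
Q(\ell)=\sqrt{\ell^2-x^2},\qquad\varphi(\ell)=\ell+Q(\ell),\qquad\sigma(\ell)=\varphi(\ell)^{2/3}(2/Q(\ell))^{1/3}.
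\end{equation}
Then $Q^2=4n(n+x)$, $\varphi=(\sqrt n+\sqrt{n+x})^2$ and $\varphi'=\varphi/Q$. For $x\leq t$ we have $\varphi(\Phi)=t$. We use two estimates, both uniform in $n\geq1$ and $x\geq0$:
\begin{align}
\Pb(G\leq(1-\e)\varphi)&\leq Ce^{-cQ^2\e^3},&&0<\e\leq1,\label{eqLR}\\
|\Pb(G\leq\varphi+\sigma s)-F_{\rm GUE}(s)|&\leq Cn^{-2/3},&&s\geq0.\label{eqRate}
\end{align}
The first is contained in Theorem~2 of~\cite{LR10}. The second is the leading order of the expansion for the Laguerre unitary ensemble in~\cite{Bo24}; for bounded $x/n$ this rate goes back to~\cite{EK06}.

For \eqref{eqHigh} we may assume $s\geq1$. We may also assume $x\leq t$, since $H-x$ is non-increasing in $x$ and $\Phi(\lfloor t\rfloor,t)\leq\lfloor t\rfloor+1$. Let $\ell=\Phi+r$ be the least element of $x+2\Z$ with $r>st^{1/3}/2$. Then $r\leq Q(\ell)\leq t+r$ and $\log(\varphi(\ell)/t)\geq r/Q(\ell)$. Thus $t\leq(1-\e)\varphi(\ell)$ with $\e=r/(2Q(\ell))$. By \eqref{eqLR},
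\begin{equation}
\Pb(H^0\geq\ell)\leq Ce^{-cr^3/(t+r)}\leq Ce^{-cs},
\end{equation}
and \eqref{eqToTASEP} gives \eqref{eqHigh}.

For Lemma~\ref{lemSharp}, write $a=a(x/t)$ and choose $\ell\in x+2\Z$ within distance $1$ of $\Phi-sat^{1/3}+\frac12t^{1/4}$. Since $\Phi-x\geq t/(2\log^4t)$, we have $n\geq ct/\log^4t$. For the same reason, $\varphi'$ and $\sigma$ vary between $\ell$ and $\Phi$ only by a factor $1+\Or(t^{-1/2})$. A direct computation gives $\sigma(\Phi)/\varphi'(\Phi)=at^{1/3}$. Therefore
\begin{equation}
\frac{t-\varphi(\ell)}{\sigma(\ell)}=\frac{\Phi-\ell}{at^{1/3}}\big(1+\Or(t^{-1/2})\big)\leq s.
\end{equation}
By \eqref{eqRate}, $\Pb(H^0<\ell)=\Pb(G>t)\geq1-F_{\rm GUE}(s)-\frac12t^{-3/5}$ for large $t$. Now apply \eqref{eqToTASEP} with $r=\frac14t^{1/4}$.
\end{proof}

\end{document}
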